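\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\JJ}{\mathbb{J}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Scalar curvature of GK structures]{Scalar curvature of generalized K\"ahler structures of symplectic type via holomorphic volume forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two results of Y.~Wang on generalized K\"ahler (GK) structures of symplectic type: Goto's Ricci form can be written in terms of the biHermitian data, and in the toric case Goto's scalar curvature equals Boulanger's. Both follow from one formula. It expresses the Ricci form through the ratio $\omega^n/(\Theta_+\wedge\bar\Theta_-)$, where $\Theta_\pm$ are local holomorphic volume forms for the two complex structures.
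\end{abstract}
\maketitle

\section{Introduction}

On a K\"ahler manifold the Ricci form can be found without computing any connection. One divides the volume form $\omega^n$ by $\Theta\wedge\bar\Theta$, where $\Theta$ is a local holomorphic volume form, and applies $-\ii\partial\bar\partial\log$. On a toric K\"ahler manifold, Abreu's formula for the scalar curvature \cite{Ab} follows quickly from this recipe.

For GK structures of symplectic type, two definitions of scalar curvature were proposed, both motivated by moment maps. Boulanger's \cite{Bou} applies to toric structures and is written in action-angle coordinates. Goto's \cite{Go} applies in general and is written with pure spinors, and Goto asked for its expression in terms of the biHermitian data $(g,b,J_+,J_-)$. Wang \cite{Wang} found such an expression and proved that the two definitions agree. He identifies forms with bi-spinors, transports metrics and holomorphic structures across this identification, and then computes a Bismut connection in toric coordinates. Later, Apostolov, Streets and Ustinovskiy \cite{ASU2,ASU3} gave another answer to Goto's question, in terms of the Riemannian scalar curvature, the torsion and a dilaton. Their proof passes through approximation by nondegenerate GK structures.

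Our first goal is to show that the K\"ahler recipe survives almost unchanged. Let $\Theta_\pm$ be local $J_\pm$-holomorphic volume forms and define a \emph{complex} function $u$ by $\omega^n=e^u\,\Theta_+\wedge\bar\Theta_-$. We prove that Goto's Ricci form is
\[
P_1=-\tfrac12\re\, d\big((\omega+\ii b)g^{-1}du\big).
\]
The proof rests on one observation. If $\Phi$ is the pure spinor in Goto's definition, the forms $e^{\pm\ii\omega}\wedge\Phi$ have no components of degree above $n$, and their components of degree $n$ already determine everything that enters the definition.

The second goal is the toric comparison. There $e^{-u}$ is a Jacobian determinant, and the equality of the two scalar curvatures is the classical identity saying that the cofactor matrix of a Jacobian matrix is divergence-free. These two steps use no spin structure, connection, approximation or regularity assumption on the type. They also use neither the moment map theorems nor the classification of toric GK structures. The explicit formulas of \cite{Wang} are recovered as corollaries. The Riemannian formula of \cite{ASU2,ASU3} is a different statement, which we neither use nor reprove.

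Several ingredients have a history. That the imaginary B-fields $\pm\ii\omega$ turn the generalized complex structure into holomorphic Poisson structures goes back to Gualtieri \cite{Gu2} (see also \cite{BGZ}), and our key lemma is an elementary spinor version of this fact. The idea of computing the Ricci form from two holomorphic structures on the canonical line bundle is Wang's. The endomorphism $K$ used below comes from \cite{Bou}, which follows notes of Gauduchon. Pure spinors were written in $J_\pm$-holomorphic coordinates in \cite{HLRUZ}, and holomorphic volume forms were used to compute Bismut--Ricci forms in \cite{ASU1}. When both generalized complex structures are of symplectic type, a potential for the Ricci form appears already in \cite{Go}.

In \S~\ref{basics} we fix conventions. The general formula is proved in \S~\ref{ricci}, and the toric case is treated in \S~\ref{toric}. The rewriting with Bismut connections in \S~\ref{bismut} is not needed for \S~\ref{toric}.

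\section{Background on GK structures of symplectic type}\label{basics}

We follow the conventions of \cite{Wang}. The standard facts recalled here can be found in \cite{Gu1,Gu3}.

Let $(M,\omega)$ be a symplectic manifold of dimension $2n$ with tangent bundle $T$. Bilinear forms are viewed as maps $T\to T^*$, so that $\omega X=\iota_X\omega$, and a star denotes the transpose of an endomorphism. The bundle $T\oplus T^*$ carries the pairing $(X+\xi,Y+\zeta)=\xi(Y)+\zeta(X)$. It acts on forms by $(X+\xi)\cdot\varphi=\iota_X\varphi+\xi\wedge\varphi$, and
\begin{equation}\label{cliff}
e\cdot e'\cdot\varphi+e'\cdot e\cdot\varphi=(e,e')\varphi .
\end{equation}
The Chevalley pairing $(\varphi,\psi)_{Ch}$ is the top-degree part of $\varphi\wedge\psi^t$, where $t$ reverses the order of the factors in a wedge product. For a complex 2-form $\beta$ we have $(e^\beta\wedge\psi)^t=e^{-\beta}\wedge\psi^t$, hence
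\begin{equation}\label{inv}
(e^\beta\wedge\varphi,e^\beta\wedge\psi)_{Ch}=(\varphi,\psi)_{Ch}.
\end{equation}

Let $\JJ_2$ be the generalized complex structure whose $\ii$-eigenbundle is the graph of $\ii\omega$. Its pure spinor is $\Psi=e^{-\ii\omega}$. Let $(\JJ_1,\JJ_2)$ be a GK structure. It determines a Riemannian metric $g$, a 2-form $b$ and integrable $g$-orthogonal complex structures $J_\pm$, such that the $(\ii,\pm\ii)$-eigenbundle of $(\JJ_1,\JJ_2)$ is the graph of $b\pm g$ over $T^{0,1}_\pm$. Here $T^{0,1}_\pm$ is the $(-\ii)$-eigenbundle of $J_\pm$. These graphs lie in the graphs of $\pm\ii\omega$, so
\begin{equation}\label{gb}
g\pm b=-\omega J_\pm ,
\end{equation}
and the $\ii$-eigenbundle of $\JJ_1$ is $L_+\oplus L_-$, where
\begin{equation}\label{L}
L_\pm=\{X\pm\ii\omega X\mid X\in T^{0,1}_\pm\}.
\end{equation}

Locally there is a nowhere zero form $\Phi$ annihilated by $L_+\oplus L_-$, unique up to scale, called a pure spinor of $\JJ_1$. It satisfies
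\begin{equation}\label{spinor}
(\Phi,\bar\Phi)_{Ch}\neq0,\qquad d\Phi=\eta\cdot\Phi
\end{equation}
for a unique \emph{real} local section $\eta$ of $T\oplus T^*$.

Finally, put
\[
A=g^{-1}\omega=-2(J_++J_-)^{-1},\qquad B=g^{-1}b,\qquad K=A+\ii B .
\]
Eq.~(\ref{gb}) gives $\omega=-\ii(g+b)$ on $T_+^{0,1}$ and $\omega=\ii(g-b)$ on $T_-^{1,0}$. Therefore
\begin{equation}\label{K}
K=-\ii\ \text{ on }T^{0,1}_+,\qquad K=\ii\ \text{ on }T^{1,0}_- .
\end{equation}
In particular $T\otimes\mathbb C=T_+^{0,1}\oplus T_-^{1,0}$. Thus, if $z^\pm=(z^\pm_1,\dots,z^\pm_n)$ are $J_\pm$-holomorphic coordinates on a common domain, the forms $dz_j^+,d\bar z_j^-$ are a complex coframe, and
\begin{equation}\label{Kstar}
K^*dz_j^+=\ii\,dz_j^+,\qquad K^*d\bar z_j^-=-\ii\,d\bar z_j^- .
\end{equation}
We write $\Theta_\pm=dz_1^\pm\wedge\dots\wedge dz_n^\pm$ and define $u$ by
\begin{equation}\label{u}
\omega^n=e^{u}\,\Theta_+\wedge\bar\Theta_- .
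\end{equation}
Local computations take place on a small ball, so nowhere zero complex functions have logarithms.

\section{Ricci form for GK structures of symplectic type}\label{ricci}

\subsection{Goto's definition}
We use the normalization of \cite[\S 5.2]{Wang}.

\begin{definition}[\cite{Go}]
Let $\Phi$ and $\eta$ be as in Eq.~(\ref{spinor}), and define the real function $\rho$ by $(\Phi,\bar\Phi)_{Ch}=\rho\,(\Psi,\bar\Psi)_{Ch}$. Define real 2-forms $P_1,P_2$ by
\begin{equation}\label{def}
d(\nu\cdot\Psi)=-(P_1+\ii P_2)\wedge\Psi,\qquad \nu=\JJ_1\big(\tfrac12d\log\rho-\eta\big).
\end{equation}
The Ricci form is $P_1$, and the scalar curvature is
\begin{equation}\label{kappa}
\kappa=\frac{2nP_1\wedge\omega^{n-1}}{\omega^n}.
\end{equation}
\end{definition}

\emph{Remark}. Goto also allows $\Psi=e^{\beta-\ii\omega}$ with $\beta$ real and closed. The corresponding B-transform multiplies $\Phi$, $\Psi$ and $\nu\cdot\Psi$ by $e^\beta$ and leaves $\rho$ unchanged. So it does not change $P_1$ or $P_2$, and nothing is lost by taking $\beta=0$.

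\subsection{The Ricci form in terms of biHermitian data}

\begin{lemma}\label{key}
The components of degree $n$ of $e^{\pm\ii\omega}\wedge\Phi$ have the form $e^{a_\pm}\Theta_\pm$ for complex functions $a_\pm$, and
\begin{gather}
d\log\rho=d(a_++\bar a_--u),\label{rho}\\
(\eta,X\pm\ii\omega X)=Xa_\pm\qquad\text{for }X\in T_\pm^{0,1}.\label{eta}
\end{gather}
\end{lemma}

\begin{proof}
Put $\Phi_\pm=e^{\pm\ii\omega}\wedge\Phi$. For any vector $X$ and any form $\varphi$,
\begin{equation}\label{shift}
\iota_X(e^{\pm\ii\omega}\wedge\varphi)=e^{\pm\ii\omega}\wedge\big((X\pm\ii\omega X)\cdot\varphi\big).
\end{equation}
By Eq.~(\ref{L}), $\iota_X\Phi_\pm=0$ for all $X\in T_\pm^{0,1}$. So $\Phi_\pm$ is a sum of forms of type $(p,0)$ for $J_\pm$, with $p\le n$. Let $\Omega_\pm$ be its component of type $(n,0)$.

Since $e^{\ii\omega}\wedge\bar\Phi=\overline{\Phi_-}$, Eq.~(\ref{inv}) and a count of degrees give
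\[
(\Phi,\bar\Phi)_{Ch}=(\Phi_+,\overline{\Phi_-})_{Ch}=(-1)^{n(n-1)/2}\,\Omega_+\wedge\bar\Omega_- .
\]
The left side is nowhere zero, so we can write $\Omega_\pm=e^{a_\pm}\Theta_\pm$. As $(\Psi,\bar\Psi)_{Ch}$ is a constant multiple of $\omega^n$, Eq.~(\ref{rho}) follows.

Now let $X\in T_\pm^{0,1}$ and $e=X\pm\ii\omega X$, so that $e\cdot\Phi=0$. Using $d\omega=0$ and Eqs.~(\ref{shift}), (\ref{spinor}) and (\ref{cliff}), we get
\[
\iota_Xd\Phi_\pm=e^{\pm\ii\omega}\wedge(e\cdot\eta\cdot\Phi)=(\eta,e)\,\Phi_\pm .
\]
In degree $n$ this reads $\iota_Xd\Omega_\pm=(\eta,e)\Omega_\pm$. Since $d\Theta_\pm=0$ and $\iota_X\Theta_\pm=0$, the left side is $(Xa_\pm)\Omega_\pm$.
\end{proof}

\begin{theorem}\label{main}
For any GK structure of symplectic type, with $u$ defined by Eq.~(\ref{u}),
\begin{equation}\label{formula}
P_1+\ii P_2=\tfrac12\,d(K^*du),\qquad K^*=-(\omega+\ii b)g^{-1}.
\end{equation}
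In particular, the Ricci form and the scalar curvature are
\[
P_1=\tfrac12\,d\big(A^*d\re u-B^*d\im u\big),\qquad
\kappa=\re\frac{n\,d(K^*du)\wedge\omega^{n-1}}{\omega^n}.
\]
\end{theorem}

\begin{proof}
Write $\nu=V+\xi$ and $e_X=X+\ii\omega X$. Then $\nu\cdot\Psi=\alpha\wedge\Psi$ with $\alpha=\xi-\ii\omega V$, so $P_1+\ii P_2=-d\alpha$. Since $\JJ_1$ is skew for the pairing,
\[
\alpha(X)=(\nu,e_X)=\big(\eta-\tfrac12d\log\rho,\ \JJ_1e_X\big).
\]
If $X\in T_+^{0,1}$, then $e_X\in L_+$, and Lemma~\ref{key} gives
\[
\alpha(X)=\ii\,X\big(a_+-\tfrac12\log\rho\big)=\tfrac{\ii}{2}X(a_+-\bar a_-+u).
\]
If $X\in T_-^{1,0}$, then $e_X\in\bar L_-$. As $\eta$ is real, the conjugate of Eq.~(\ref{eta}) is $(\eta,e_X)=X\bar a_-$, so
\[
\alpha(X)=-\ii\,X\big(\bar a_--\tfrac12\log\rho\big)=\tfrac{\ii}{2}X(a_+-\bar a_--u).
\]
By Eq.~(\ref{K}), the two cases together say that
\[
\alpha=\tfrac{\ii}{2}\,d(a_+-\bar a_-)-\tfrac12K^*du .
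\]
Applying $-d$ finishes the proof.
\end{proof}

\emph{Remark}. In the K\"ahler case $K=J_+=J_-$. Taking $z^+=z^-$, Eq.~(\ref{formula}) becomes $P_1=-\ii\partial\bar\partial\log\det(g_{j\bar k})$.

\subsection{The expression using Bismut connections}\label{bismut}
Theorem~\ref{main} already answers Goto's question. We now put it in the form given in \cite[Prop.~5.3]{Wang}.

The Bismut connections $\nabla^\pm=\nabla^{LC}\pm\frac12g^{-1}H$, where $H$ is the torsion 3-form, preserve $J_\pm$ respectively \cite{Gu3}. Since $H$ is skew,
\begin{equation}\label{torsion}
\nabla^-_XY-\nabla^+_YX=[X,Y].
\end{equation}
Define $\sigma_\pm$, of type $(0,1)$ for $J_\pm$, by
\[
\nabla^\mp_X\Theta_\mp=2\sigma_\pm(X)\,\Theta_\mp,\qquad X\in T^{0,1}_\pm .
\]
These are the connection forms used in \cite{Wang} for the frame $\Theta_+^{1/2}\otimes\Theta_-^{1/2}$. Let $h^\pm$ be the Hermitian matrices of $g$ in the coordinates $z^\pm$, let $vol_\omega=\omega^n/n!$, and put
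\[
\gamma=\frac{vol_g}{\sqrt{\det h^+\det h^-}\;vol_\omega},\qquad
\chi_\pm=\partial_\pm\log\gamma+\sigma_\pm-\bar\sigma_\pm .
\]

\begin{corollary}\label{wang}
The Ricci form is
\[
P_1=-\tfrac{\ii}{2}\,d\big[\chi_++\chi_-+bg^{-1}(\chi_+-\chi_-)\big].
\]
\end{corollary}

\begin{proof}
Define $p_\pm$ by $\Theta_\mp\wedge\bar\Theta_\mp=e^{2p_\pm}\,\Theta_\pm\wedge\bar\Theta_\mp$. Since $vol_g$ is a constant multiple of $\det h^\pm\,\Theta_\pm\wedge\bar\Theta_\pm$, Eq.~(\ref{u}) gives
\begin{equation}\label{up}
du=d(p_++\bar p_--\log\gamma).
\end{equation}

Let $X$ and $Y$ be sections of $T_+^{0,1}$ and $T_-^{1,0}$. Then $\nabla^+_YX\in T_+^{0,1}$, so by Eq.~(\ref{torsion})
\[
dz_j^+(\nabla^-_XY)=dz_j^+([X,Y])=X\big(dz_j^+(Y)\big).
\]
Thus the restrictions of the $dz_j^+$ to $T_-^{1,0}$ are $\nabla^-$-parallel along $T_+^{0,1}$. So is their wedge product, which is the restriction of $e^{-2p_+}\Theta_-$. Hence $\sigma_+=\bar\partial_+p_+$, and by symmetry $\sigma_-=\bar\partial_-p_-$. It follows that
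\[
-\ii\chi_\pm=J_\pm^*d\big(\re p_\pm-\tfrac12\log\gamma\big)+d\big(\im p_\pm-\tfrac{\ii}{2}\log\gamma\big).
\]
We have $bg^{-1}=-B^*$, and Eq.~(\ref{gb}) gives
\[
(\mathrm{Id}\pm bg^{-1})J_\pm^*=-\omega J_\pm g^{-1}J_\pm^*=-\omega g^{-1}=A^* .
\]
Together with Eq.~(\ref{up}), this shows that $-\ii\sum_\pm(\mathrm{Id}\pm bg^{-1})\chi_\pm$ differs from $A^*d\re u-B^*d\im u$ by an exact form. Now apply Theorem~\ref{main}.
\end{proof}

\section{Scalar curvature in the toric case}\label{toric}

\subsection{Boulanger's definition}
Let $(M,\omega,\mathbb T,\mu)$ be a toric symplectic manifold with a $\mathbb T$-invariant GK structure of symplectic type. On the dense open set $\mathring M$ where the action is free, take local action-angle coordinates. Thus $\omega=\sum_jd\mu_j\wedge d\theta_j$, and the vector fields $X_j=\partial_{\theta_j}$ generate the action. We write $\partial_j=\partial/\partial\mu_j$.

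\begin{definition}[\cite{Bou}]
Boulanger's scalar curvature is the function
\begin{equation}\label{bou}
\kappa_{\mathrm{Bou}}=-\sum_{j,k}\partial_j\partial_k\,\omega(X_j,AX_k).
\end{equation}
\end{definition}

The overall sign is fixed as in \cite[Eq.~(6.1)]{Wang}, so that Eq.~(\ref{bou}) reduces to Abreu's formula in the K\"ahler case. (The definition in \cite{Bou} is written with the $\mathrm{End}(T)$-block of $\JJ_1$, which in our conventions is $-A$.)

\subsection{The two scalar curvatures agree}

\begin{theorem}\label{equal}
For every toric GK structure of symplectic type, $\kappa=\kappa_{\mathrm{Bou}}$ on $\mathring M$. Hence $\kappa_{\mathrm{Bou}}$ extends smoothly to $M$, and the extension is Goto's scalar curvature.
\end{theorem}

\begin{proof}
We first choose the coordinates $z^\pm$, as in \cite{Bou}. The orbits are Lagrangian and $\omega(X,J_\pm X)=g(X,X)$, so for each sign the fields $X_j,J_\pm X_j$ form a frame on $\mathring M$. They commute because $J_\pm$ is invariant and integrable. Hence there are local $J_\pm$-holomorphic coordinates with $X_kz_j^\pm=\delta_{jk}$. Define complex functions $t_j,w_j$ by
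\[
z_j^+=t_j-\ii w_j,\qquad \bar z_j^-=t_j+\ii w_j .
\]
Then $w_j$ and $t_j-\theta_j$ are killed by every $X_k$, so they depend only on $\mu$. Let $G_{jk}=\partial_kw_j$. The form $\Theta_+\wedge\bar\Theta_-$ is a constant multiple of $(\det G)\,\omega^n$. So $G$ has an inverse $(G^{jk})$, and
\begin{equation}\label{uG}
du=-d\log\det G .
\end{equation}

Eq.~(\ref{Kstar}) gives $K^*dw_j=-dt_j$, that is, $K^*d\mu_j=-\sum_kG^{jk}dt_k$. Consequently
\begin{equation}\label{GK}
\omega(X_j,KX_k)=-d\mu_j(KX_k)=G^{jk},
\end{equation}
and
\[
K^*du=\sum_ky_k\,dt_k,\qquad y_k=\sum_j(\partial_j\log\det G)\,G^{jk}.
\]
Since $n\,d\mu_l\wedge dt_k\wedge\omega^{n-1}=\delta_{lk}\,\omega^n$, Theorem~\ref{main} yields
\begin{equation}\label{div}
\kappa=\re\sum_k\partial_ky_k .
\end{equation}

Finally, $G$ is a Jacobian matrix, so $\partial_jG_{pq}=\partial_qG_{pj}$ and
\[
\sum_j\partial_jG^{jk}=-\sum_{j,p,q}G^{jp}(\partial_jG_{pq})G^{qk}
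=-\sum_{j,p,q}G^{jp}(\partial_qG_{pj})G^{qk}=-y_k .
\]
Thus $\kappa=-\sum_{j,k}\partial_j\partial_k\re G^{jk}$. By Eq.~(\ref{GK}), $\re G^{jk}=\omega(X_j,AX_k)$.
\end{proof}

\subsection{Formulas in terms of the symplectic potential}
In \cite[\S 5.1]{Wang}, toric GK structures of symplectic type are presented by a strictly convex function $\tau(\mu)$, with Hessian $\phi_s$, and two constant real skew matrices $C,F$. In that presentation the complex structures are given by
\begin{equation}\label{normal}
dz^\pm=d\theta\mp\tfrac12F\,d\mu-\ii(\phi_s\mp C)\,d\mu .
\end{equation}
Put $\Xi=\phi_s+\frac14F\phi_s^{-1}F$. The following statement contains \cite[Props.~6.7 and 6.8]{Wang}.

\begin{corollary}
For the structure given by Eq.~(\ref{normal}),
\[
P_1=d(J_+^*+J_-^*)^{-1}d\log\det(\phi_s\Xi)^{1/2}
\]
and
\[
\kappa=\sum_{j,k}\partial_k\big[(\partial_j\log\det(\phi_s\Xi)^{1/2})(\Xi^{-1})_{jk}\big]
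=-\sum_{j,k}\partial_j\partial_k(\Xi^{-1})_{jk}=\kappa_{\mathrm{Bou}} .
\]
\end{corollary}

\begin{proof}
From $2\ii\,dw=d\bar z^--dz^+$ we read off $G=\phi_s-\frac{\ii}{2}F$. This matrix is Hermitian and $\bar G\phi_s^{-1}G=\Xi$. Hence $\det G$ is real, $(\det G)^2=\det(\phi_s\Xi)$, and
\[
\re G^{-1}=\tfrac12G^{-1}(\bar G+G)\bar G^{-1}=G^{-1}\phi_s\bar G^{-1}=\Xi^{-1}.
\]
By Eq.~(\ref{uG}), $du=-d\log\det(\phi_s\Xi)^{1/2}$ is real, so the formula for $P_1$ follows from Theorem~\ref{main}. The first formula for $\kappa$ is Eq.~(\ref{div}), and the remaining equalities are Theorem~\ref{equal} together with Eq.~(\ref{GK}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ab} M. Abreu, \emph{K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. 9 (1998), 641--651.
\bibitem{ASU1} V. Apostolov, J. Streets and Y. Ustinovskiy, \emph{Generalized K\"ahler--Ricci flow on toric Fano varieties}, arXiv:2104.03268.
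\bibitem{ASU2} V. Apostolov, J. Streets and Y. Ustinovskiy, \emph{The Riemannian and symplectic geometry of the space of generalized K\"ahler structures}, Comment. Math. Helv. 100 (2025), 147--223.
\bibitem{ASU3} V. Apostolov, J. Streets and Y. Ustinovskiy, \emph{Formal structure of scalar curvature in generalized K\"ahler geometry}, arXiv:2404.14595.
\bibitem{BGZ} F. Bischoff, M. Gualtieri and M. Zabzine, \emph{Morita equivalence and the generalized K\"ahler potential}, arXiv:1804.05412.
\bibitem{Bou} L. Boulanger, \emph{Toric generalized K\"ahler structures}, J. Symplectic Geom. 17 (2019); arXiv:1509.06785.
\bibitem{Go} R. Goto, \emph{Scalar curvature as moment map in generalized K\"ahler geometry}, J. Symplectic Geom. 18 (2020); arXiv:1612.08190.
\bibitem{Gu1} M. Gualtieri, \emph{Generalized complex geometry}, Ann. of Math. 174 (2011), 75--123.
\bibitem{Gu2} M. Gualtieri, \emph{Branes on Poisson varieties}, in: The many facets of geometry, Oxford Univ. Press, 2010.
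\bibitem{Gu3} M. Gualtieri, \emph{Generalized K\"ahler geometry}, Comm. Math. Phys. 331 (2014), 297--331.
\bibitem{HLRUZ} C. M. Hull, U. Lindstr\"om, M. Ro\v{c}ek, R. von Unge and M. Zabzine, \emph{Generalized Calabi--Yau metric and generalized Monge--Amp\`ere equation}, arXiv:1005.5658.
\bibitem{Wang} Y. Wang, \emph{Toric generalized K\"ahler structures. III}, arXiv:1901.11119.
\end{thebibliography}

\end{document}
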